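\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\It}{\textnormal{It}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{The Tarski boundary for iterated definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the definable relations along which all conservative extensions of a first-order theory can be iterated, without induction, so that the result is again conservative. They are exactly the relations which admit no infinite \emph{descent}, a nested sequence of balls generalising the patterns of the Liar and of Yablo's paradox. For acyclic relations of bounded out-degree, iteration also preserves the full collection scheme. It follows that compositional truth with collection is conservative over every extension of Peano Arithmetic which has collection, and that the Friedman--Sheard theory with collection in place of induction is conservative over Peano Arithmetic.
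\end{abstract}

\section{Introduction}

The compositional truth theory $\CT^-$ adds to Peano Arithmetic, $\PA$, a predicate which obeys Tarski's recursive clauses, with no induction for the new predicate. By a theorem of Kotlarski, Krajewski and Lachlan \cite{kkl}, it is conservative over $\PA$. The \emph{Tarski boundary problem} asks which strengthenings of $\CT^-$ remain conservative; see \cite{cbook}.

So far the problem has been attacked mostly one principle at a time. Wcisło \cite{w} proved that the full collection scheme can be added conservatively, answering a question of Kaye, and Enayat \cite{e} proved the analogue over set theory. On the other side, Enayat and Pakhomov \cite{ep} showed that a clause for disjunctions of arbitrary finite length yields $\CT_0$, the nonconservative theory with $\Delta_0$-induction for truth. Recently Cieśliński \cite{c} showed the same for the truth of all propositional tautologies.

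Tarski's clauses and the clause for long disjunctions are both recursions on syntax. They differ in the relation along which the recursion runs. This suggests a general form of the boundary problem: \emph{along which relations can one iterate definitions at no cost?} Well-foundedness is not the answer, since both relations just mentioned are well-founded.

The most general positive result known to us is due to Schmerl \cite{s}. Analysing the construction of Enayat and Visser \cite{ev}, he showed that a directed graph of locally finite height has an elementary extension with a kernel. A related question about infinitary propositional sentences, where one may not pass to elementary extensions, has been studied in the theory of paradoxes \cite{rrm,bs,note}.

In this article we give an exact answer (Theorem~\ref{main}). Pick a vertex, pass to the set of vertices which it reaches in a bounded number of steps, and repeat inside that set, with a new bound each time. If this must terminate in every model, then \emph{every} conservative extension can be iterated conservatively along the relation. If it need not terminate, then iteration can fail. In fact, after adding parameters and replacing each vertex with a graph of locally finite height, an ordinary recursive definition becomes inconsistent. An arithmetical version of the same construction yields $\CT_0$.

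We then prove that, for a class of relations which includes Tarski's, iteration preserves collection (Theorem~\ref{coll}). This gives a short new proof of the conservativity theorem of \cite{w}. The proof uses no induction for additional predicates of the base theory, so it can be repeated, and it applies to iterated and to self-applicable truth. We do not know whether collection is preserved along all the relations of Theorem~\ref{main}.

Several ingredients are borrowed. The elementary chains are modelled on \cite{ev,s}. Descents are a directed variant, with growing radii, of the splitter game of Grohe, Kreutzer and Siebertz \cite{gks}. The use of the Visser--Yablo paradox \cite{v,y} to obtain induction comes from \cite{ep}. The use of $\omega_1$-like models was proposed by Kaye, and the idea of end-extending a model equipped with countably many pieces of a truth predicate comes from \cite{lw,w}.

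\section{Preliminaries}

All languages are countable, and theories have no finite models. Definability in a structure allows parameters, and a definable set is identified with its reinterpretation in elementary extensions.

\subsection{Truth theories}

Let $L$ extend the arithmetical language by finitely many relation symbols, and let $U\supseteq\PA$ be an $L$-theory. Induction is assumed only for arithmetical formulae.

\begin{definition}
The theory $\CT^-[U]$ extends $U$ with a fresh predicate $T$, which holds only of $L$-sentences, and with the following axioms.
\begin{enumerate}
\item $T(R(\bar t))\leftrightarrow R(\bar t^{\,\circ})$, for each relation symbol $R$ of $L$, including equality. Here $\bar t^{\,\circ}$ are the values of the closed terms $\bar t$.
\item $T(\neg\phi)\leftrightarrow\neg T(\phi)$ and $T(\phi\vee\chi)\leftrightarrow T(\phi)\vee T(\chi)$.
\item $T(\exists v\,\phi)\leftrightarrow\exists x\,T(\phi(\num{x}))$.
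\item $\bar s^{\,\circ}=\bar t^{\,\circ}\rightarrow\big(T(\phi(\bar s))\leftrightarrow T(\phi(\bar t))\big)$.
\end{enumerate}
We write $\CT^-$ for $\CT^-[\PA]$, and $\CT_0$ for its extension with $\Delta_0$-induction in the language with $T$.
\end{definition}

The theory $\CT_0$ is not conservative over $\PA$ \cite{wl}. \df{Disjunctive correctness}, $\DC$, states that
\[
T(\phi_0\vee\dots\vee\phi_c)\leftrightarrow\exists i\le c\ T(\phi_i)
\]
for every coded sequence of sentences. By \cite{ep}, $\CT^-+\DC$ is equivalent to $\CT_0$.

\subsection{Models of collection}

By $\Coll$ we mean the scheme
\[
\forall x<a\,\exists y\ \phi\ \rightarrow\ \exists b\,\forall x<a\,\exists y<b\ \phi
\]
for all formulae of the language at hand. A model is \df{$\omega_1$-like} if it is uncountable and all its bounded subsets are countable. Every expansion of such a model satisfies $\Coll$, because its countable subsets are bounded. We need the following classical theorem \cite{k}; see also \cite{em}.

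\begin{theorem}[Keisler]\label{keisler}
A countable linearly ordered structure in a countable language, which has no last element and satisfies $\Coll$, has an $\omega_1$-like elementary end-extension.
\end{theorem}

\subsection{Steps and their iterations}

A \df{graph} $G=(V,\to)$ is a definable binary relation on a definable set. Vertices may be tuples. We read $x\to y$ as ``$x$ may refer to $y$'' and call $y$ a \df{successor} of $x$. For a relation $P(x,\bar u)$, where $\bar u$ is a possibly empty tuple, put
\[
P_x=\{\bar u : P(x,\bar u)\},\qquad P_{\downarrow x}=\{(y,\bar u) : x\to y\wedge P(y,\bar u)\}.
\]

\begin{definition}
A \df{step} is a first-order formula $\psi(x,X,Y)$ with two new relation symbols: the input $X(y,\bar u)$ and the output $Y(\bar u)$. Its \df{iteration} along $G$ is the following sentence about a new predicate $P$:
\[
\It(G,\psi):\qquad \forall x\in V\ \ \psi(x,P_{\downarrow x},P_x).
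\]
The step is \df{conservative over $U$} if $U+\psi(c,X,Y)$ is conservative over $U$, where $U$ is regarded as a theory in its language extended with $X$ and a new constant $c$. The step is \df{explicit} if it has the form $\forall\bar u\,(Y(\bar u)\leftrightarrow\theta(x,\bar u,X))$.
\end{definition}

Explicit steps are conservative, and their iterations are the usual recursive definitions. No induction for $P$ is ever assumed.

The \df{lexicographic product} $G[K]$ has as vertices the pairs $(x,e)$ of a vertex of $G$ and a vertex of $K$. In it, $(x,e)\to(y,e')$ iff either $x\to y$ in $G$, or $x=y$ and $e\to e'$ in $K$.

\subsection{Descents}

A \df{path} of length $\ell$ is a sequence $x_0\to\dots\to x_\ell$, possibly with repetitions. Lengths are standard unless the path is said to be coded. The \df{$s$-ball} around $x$ consists of the endpoints of the paths from $x$ of length at most $s$.

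\begin{definition}
An \df{infinite descent} in a graph consists of sets of vertices $X_0\supseteq X_1\supseteq\dots$, \df{centres} $v_i\in X_i$, and \df{radii} $r_i\in\omega$, such that for each $i\in\omega$:
\begin{quote}
every element of $X_{i+1}$ is the endpoint of a path from $v_i$ which lies in $X_i$ and has length between $1$ and $r_i$.
\end{quote}
A descent of length $k$ is defined in the same way, with $i<k$. A graph is \df{descent-free over $U$} if it has no infinite descent in any model of $U$.
\end{definition}

A cycle gives an infinite descent in which every $X_i$ is the cycle itself. Yablo's graph $(\omega,<)$ gives one with all radii equal to $1$.

Following \cite{s}, a graph has \df{locally finite height} over $U$ if for every $s$ there is $b$ such that $U$ proves that no $s$-ball contains a path of length $b$. Such a graph is descent-free: in a descent, $X_1$ lies in a ball and contains arbitrarily long paths through $v_1,v_2,\dots$.

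\begin{example}[Tarski's recursion]\label{tarski}
Let $\nu\phi$ result from $\phi$ by replacing each maximal closed term with the numeral of its value. Take the $L$-sentences as vertices, with the edges
\[
\neg\phi\to\nu\phi,\qquad \phi\vee\chi\to\nu\phi,\qquad \phi\vee\chi\to\nu\chi,\qquad \exists v\,\phi\to\nu(\phi(\num{x})).
\]
Tarski's clauses, with $\nu$ applied to the sentences on their right-hand sides, form an explicit step. The clause for $\phi$ depends only on $\nu\phi$. Hence any solution satisfies $T(\phi)\leftrightarrow T(\nu\phi)$, and therefore all the axioms of $\CT^-[U]$.

The \df{skeleton} of a formula is obtained by erasing its terms, while keeping the variables next to the quantifiers. Passing to skeletons maps our graph homomorphically to an acyclic graph of out-degree at most $2$. So our graph has locally finite height.
\end{example}

\begin{example}\label{powers}
Let $x\to y$ iff $x-y$ is a power of $2$. This graph does not have locally finite height, since the $1$-ball around $x$ contains the path $x-1\to x-2\to x-4\to\cdots$. Nevertheless it is descent-free over $\PA$.

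Suppose that there is an infinite descent and put $m_j=v_0-v_j$. The sequence $(m_j)$ increases, and for $i<j$ the number $m_j-m_i$ has at most $r_i$ ones in binary. Pass to a subsequence on which $m_j$ has exactly $t$ ones, at positions $e_1(j)<\dots<e_t(j)$, with each $e_s$ constant or strictly monotone. Some $e_s$ increases; take the least such $s$. For $i<j$, the number $m_j$ has only zeros at the positions in $[e_s(i),e_s(j))$. When we subtract $m_i$, a borrow runs through this whole interval. So $m_j-m_i$ has at least $e_s(j)-e_s(i)-t-1$ ones, which exceeds $r_i$ for large $j$.

With positive squares in place of powers of $2$ there is an infinite descent. Take a nonstandard $a$ and put $v_i=a-i$, $X_i=[0,a-i]$ and $r_i=4$.
\end{example}

\section{The conservativity of iteration}

We now state the main theorem and draw some consequences. The proof is given in the next section.

\begin{theorem}\label{main}
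Let $U$ be a theory and $G$ a graph definable in it. Let $U'$ range over the extensions of $U$, possibly in larger languages. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is descent-free over $U$.
\item[(b)] For every $U'$ and every step $\psi$ conservative over $U'$, the theory $U'+\It(G,\psi)$ is conservative over $U'$.
\item[(c)] For every $U'$, every graph $K$ of locally finite height over $U'$, and every explicit step $\psi$, the theory $U'+\It(G[K],\psi)$ is conservative over $U'$.
\end{enumerate}
\end{theorem}

Clause (c) shows that the criterion is exact even for ordinary recursive definitions, provided that a vertex may carry out a recursion of Tarski's kind. The failure of (c) may involve new predicates in the base theory. For arithmetical graphs we also have a version without them, which leads to a familiar theory.

\begin{theorem}\label{ct0}
Let $G$ be arithmetically definable, and let $r$ be a $\Sigma_1$-definable function which is provably total in $\PA$. Suppose $\PA$ proves that for every $k$ there is a coded descent of length $k$ in $G$ with radii $r(0),r(1),\dots$. Then there are an arithmetical graph $K$ of locally finite height and an explicit step $\psi$ in the language of $\CT^-$ such that
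\[
\CT^-+\It(G[K],\psi)\vdash\CT_0.
\]
\end{theorem}

By Example~\ref{tarski}, Theorem~\ref{main} implies that $\CT^-[U]$ is conservative over $U$. Hence the statement ``$Y$ is a compositional truth predicate for arithmetic expanded with $X$'' is a conservative step. Its iteration along $G$ is a Tarski hierarchy with a level for every vertex, standard or not, in which level $x$ can quantify over the levels $y$ with $x\to y$.

\begin{corollary}
The Tarski hierarchy along any descent-free arithmetical graph is conservative over $\PA$. In particular, this holds if each level $x$ refers to all the levels $x-2^k$.
\end{corollary}

The next application needs only locally finite height. It shows that the strength of $\DC$ depends on the repetition of subformulae. Call a formula \df{rectified} if no two of its quantifiers bind the same variable. Let $\DC_{\rm r}$ be $\DC$ restricted to rectified disjunctions.

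\begin{corollary}\label{rect}
$\CT^-+\DC_{\rm r}$ is conservative over $\PA$.
\end{corollary}

\begin{proof}
Define the \emph{components} of a sentence as follows. Those of $\phi\vee\chi$ are those of $\phi$ together with those of $\chi$. Any other sentence is its own only component. Modify Example~\ref{tarski} in two ways.
\begin{itemize}
\item A quantifier-free sentence has no successors. It is evaluated by the arithmetical truth definition for such sentences.
\item The successors of any other rectified disjunction are the sentences $\nu\chi$, for its components $\chi$. It is true iff one of them is.
\end{itemize}
In any solution we still have $T(\phi)\leftrightarrow T(\nu\phi)$, and a rectified sentence is true iff it has a true component. So the axioms of $\CT^-$ and $\DC_{\rm r}$ hold.

It remains to check locally finite height, and it suffices to do so for the induced graph on skeletons. This graph is acyclic. A skeleton which is not rectified has at most two successors. So an $s$-ball is covered by fewer than $2^{s+1}$ single skeletons and fewer than $2^{s+1}$ $s$-balls around rectified skeletons.

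In a rectified skeleton $\rho$, a subformula containing a quantifier occurs only once, so at most one path leads to it from $\rho$. Hence any path meets the $s$-ball around $\rho$ in at most $s+1$ skeletons containing a quantifier. A quantifier-free skeleton can only be the last vertex of a path. This bounds the length of the paths within an $s$-ball in terms of $s$.
\end{proof}

Invariance of truth under renaming bound variables can also be added conservatively to $\CT^-$ \cite{lw,w}. Together with $\DC_{\rm r}$ it implies $\DC$. Thus two natural conservative principles jointly give $\CT_0$.

\section{Solutions and paradoxes}

The proof of Theorem~\ref{main} has two parts.
\begin{itemize}
\item We show that if partial solutions of an iteration can always be completed on the balls of a graph, with their centres removed, then they can be completed on the whole graph. A failure therefore reappears inside a ball, then inside a ball of that ball, and so on. This produces a descent.
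\item We show how to run Yablo's paradox along a descent. The difficulty is that, without induction, information need not travel correctly along paths of nonstandard length.
\end{itemize}

\subsection{Localisation Lemma}

We treat the cases with and without collection together. Let $\cC$ be one of the following classes:
\begin{itemize}
\item $\cC_0$, the class of all countable structures;
\item $\cC_1$, the class of countable expansions of models of $\PA$ which satisfy $\Coll$ in their full language.
\end{itemize}
Write $M\sqsubseteq N$ if $N\in\cC$ and a reduct of $N$ is an elementary extension of $M$. The union of an $\omega$-chain under $\sqsubseteq$ belongs to $\cC$ and extends each member of the chain. Compactness is also available, since $\Coll$ is a first-order scheme: if every finite part of a countable set of sentences holds in some $N\sqsupseteq M$, then so does the whole set.

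A step $\psi$, possibly with parameters, is \df{solvable over $M$} if for every $M'\sqsupseteq M$, every vertex $a$ of $M'$ and every $X$ definable in $M'$, there is $N\sqsupseteq M'$ with a definable $Y$ such that $N\models\psi(a,X,Y)$.

Fix $M\in\cC$ and a graph $G=(V,\to)$ in $M$. \emph{If $\cC=\cC_1$, we assume in this subsection and the next that $V$ is bounded.} A definable set $W\subseteq V$ is regarded as an induced subgraph. In the next definition, successors and $Q_{\downarrow x}$ are computed in $W$.

\begin{definition}
A \df{patch} is a pair $(D,Q)$ of definable sets, where $D\subseteq W$ and $Q_x=\emptyset$ for $x\notin D$. Two patches $(D,Q)$, $(D',Q')$ \df{agree} if $Q_x=Q'_x$ for all $x\in D\cap D'$. We say that $Q$ is \df{correct} at $x$ if $\psi(x,Q_{\downarrow x},Q_x)$ holds.

A \df{partial solution} for $\psi$ on $W$ is a countable family $\cP$ of pairwise agreeing patches with the following property. For every $(D,Q)\in\cP$ there is $(D',Q')\in\cP$ such that $D'$ contains all elements of $D$ and their successors, and $Q'$ is correct at every element of $D$. The family \df{covers} the elements of the sets $D$.

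The set $W$ is \df{extendable over $M$} if the following holds. For every $M'\sqsupseteq M$, every $\psi$ solvable over $M'$ and every partial solution $\cP$ for $\psi$ on $W$ in $M'$, there is $N\sqsupseteq M'$ with a patch $(W,P)$ which agrees with all members of $\cP$ and is correct everywhere on $W$.
\end{definition}

A partial solution remains one in every $N\sqsupseteq M'$. For $v\in W$, let $B^W_r(v)$ be the $r$-ball around $v$ in the subgraph $W$.

\begin{lemma}[Localisation Lemma]\label{local}
Suppose that $G$ is acyclic and that $W\subseteq V$ is definable in $M$. Suppose that for every $M'\sqsupseteq M$, every $v\in W$ in $M'$ and every $r\ge1$, the set $B^W_r(v)\setminus\{v\}$ is extendable over $M'$. Then $W$ is extendable over $M$.
\end{lemma}

\begin{proof}
We first show how to cover one more vertex.

\paragraph*{Claim} Let $M'\sqsupseteq M$, let $\psi$ be solvable over $M'$, let $\cP$ be a partial solution on $W$ in $M'$, and let $v\in W$. Then in some $N\sqsupseteq M'$ there is a partial solution $\cP'\supseteq\cP$ which covers $v$.

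\medskip
Write $B_r$ for $B^W_r(v)$. Fix $r$ and put $Z=B_{r+1}\setminus\{v\}$. Consider the step
\[
\psi'(x,X,Y):=\quad x\notin B_r\ \vee\ \psi(x,X,Y),
\]
which is solvable over $M'$. If $x\in B_r$, then all successors of $x$ in $W$ lie in $Z$: they lie in $B_{r+1}$, and by acyclicity they differ from $v$. So at the vertices of $B_r\setminus\{v\}$, correctness for $\psi'$ on $Z$ means the same as correctness for $\psi$ on $W$. At the other vertices of $Z$ it is automatic. Consequently, the restrictions of the members of $\cP$ to $Z$ form a partial solution for $\psi'$ on $Z$.

Since $Z$ is extendable, in some extension there is a patch $(Z,Q)$ which agrees with $\cP$ and is correct for $\psi$ on $B_r\setminus\{v\}$. We now define $Q_v$. This does not affect correctness at the other vertices of $B_r$, since none of them has $v$ as a successor.

\paragraph*{Case I} $\cP$ covers $v$. Take $(D',Q')\in\cP$ such that $D'$ contains $v$ and its successors, and $Q'$ is correct at $v$. By agreement, $Q_{\downarrow v}=Q'_{\downarrow v}$. Put $Q_v=Q'_v$.

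\paragraph*{Case II} $\cP$ does not cover $v$. Apply solvability to $v$ and $Q_{\downarrow v}$, and let $Q_v$ be the output obtained in a further extension.

\medskip
In both cases we get a patch $(B_{r+1},Q)$ which agrees with $\cP$ and is correct on $B_r$.

Now take new predicates $Q^s$ for $s\in\omega$. Consider the sentences stating that the pairs $(B_s,Q^s)$ are patches, that they agree with each other and with the members of $\cP$, and that $Q^{s+1}$ is correct on $B_s$. Any finitely many of these sentences are satisfied by restrictions of the patch above, for a large enough $r$. By compactness they all hold in some $N\sqsupseteq M'$. Adding the patches $(B_s,Q^s)$ to $\cP$ proves the Claim.

\medskip
Let $M'$, $\psi$ and $\cP$ be as in the definition of extendability. Apply the Claim $\omega$ times, arranging that every element of $W$ which appears at some stage is covered at a later one. In the union $N_0$ of the chain we obtain a partial solution $\cP^*\supseteq\cP$ which covers all of $W$.

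Let $P$ be the union of its patches. Each $x\in W$ lies, together with its successors, in a single patch which is correct at $x$. Since the patches agree, $P$ is correct at $x$, and it agrees with all of them. If $\cC=\cC_0$, then $(N_0,P)$ is the required structure.

If $\cC=\cC_1$, then $N_0$ satisfies $\Coll$, but $(N_0,P)$ need not. By Theorem~\ref{keisler}, take an $\omega_1$-like elementary end-extension $N_1$ of $N_0$. As $W$ is bounded, it acquires no new elements. So $\cP^*$, reinterpreted in $N_1$, still covers $W$. Form the union $P$ of the patches in $N_1$ instead. It is correct as before, and $(N_1,P)\models\Coll$ because $N_1$ is $\omega_1$-like. A countable elementary substructure of $(N_1,P)$ containing $N_0$ is as required.
\end{proof}

\subsection{Extension Lemma}

\begin{lemma}[Extension Lemma]\label{ext}
Suppose that $G$ has no infinite descent in any $N\sqsupseteq M$. If $\psi$ is solvable over $M$, then some $N\sqsupseteq M$ has a definable $P$ satisfying $\It(G,\psi)$.
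\end{lemma}

\begin{proof}
The graph is acyclic, since a cycle gives an infinite descent. It is enough to show that $V$ is extendable over $M$, for then we can start from the empty partial solution.

Suppose not, and put $M_0=M$ and $X_0=V$. Given that $X_i$ is not extendable over $M_i$, Lemma~\ref{local} provides $M_{i+1}\sqsupseteq M_i$, $v_i\in X_i$ and $r_i\ge1$ such that
\[
X_{i+1}:=B^{X_i}_{r_i}(v_i)\setminus\{v_i\}
\]
is not extendable over $M_{i+1}$. In the union of the structures $M_i$, these data form an infinite descent, a contradiction.
\end{proof}

\subsection{Yablo Lemma}

The paradox enters through the following observation.

\begin{lemma}\label{max}
Let $A$ be a nonempty linear order and let $Y\subseteq A$. Suppose that for every $a\in A$ we have $a\in Y$ iff no $b>a$ belongs to $Y$. Then $A$ has a greatest element.
\end{lemma}

\begin{proof}
The set $Y$ is nonempty, since otherwise every $a$ would belong to it. Take $a\in Y$. If $b>a$, then $b\notin Y$, so some $c>b$ is in $Y$. This contradicts $a\in Y$. So $a$ is the greatest element.
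\end{proof}

We now work in a theory $U'$ which contains $\PA$, possibly formulated in symbols unrelated to those defining $G$. Let $r$ be a definable function whose value at each numeral is provably equal to a numeral.

An \df{internal descent} consists of a definable initial segment $I\ni0$ and of definable families $v_i$, $X_i$, $\pi_{i,x}$ such that, for all $i\in I$:
\begin{itemize}
\item $v_i\in X_i$, and $X_j\subseteq X_{i+1}\subseteq X_i$ whenever $i<j\in I$;
\item for $x\in X_{i+1}$, $\pi_{i,x}$ is a coded path from $v_i$ to $x$ which lies in $X_i$ and has length between $1$ and $r(i)$.
\end{itemize}
We call the elements of $I$ \df{levels}.

\begin{lemma}[Yablo Lemma]\label{yablo}
There is a graph $K$ of locally finite height over $U'$, defined from $r$, with the following property. For every definable family of internal descents in $G$ there is an explicit step $\psi$ such that $U'+\It(G[K],\psi)$ proves that each descent in the family has a greatest level.
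\end{lemma}

\begin{proof}
We describe the construction for a single descent. For a family, add the index of the descent to the tuples in clauses (2) and (3) below.

\paragraph*{The graph $K$} Put $R_i=r(i+1)+i+2$. The graph $K_i$ has \emph{nodes} $(i,t)$ for $t\le R_i$. For each $t<t'\le R_i$ it has a path of length $i+1$ from $(i,t)$ to $(i,t')$, whose interior vertices belong to no other such path. Let $K$ be the disjoint union of the $K_i$ over all numbers $i$, and let $E$ be its set of vertices.

Fix a standard $s$. For $i\ge s$, an $s$-ball in $K_i$ contains at most one node, and it is a tree of height at most $s$. For $i<s$, the graph $K_i$ is acyclic and has a fixed standard size. So $K$ has locally finite height.

\paragraph*{Wires} For $i\in I$ and $t\le R_i$, let $n(i,t)$ be the vertex $(v_i,(i,t))$ of $G[K]$. Its \emph{targets} are the vertices $n(i,t')$ with $t<t'\le R_i$, and all the vertices in $X_{i+1}\times E$.

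To each target we assign a coded path in $G[K]$ which leads to it from $n(i,t)$. We call these paths the \emph{wires of level $i$}. For a target $n(i,t')$ with $t'>t$, use the path provided by $K_i$. For any other target $(x,e)$, follow $\pi_{i,x}$ in the first coordinate, with the second coordinate equal to $e$ from the first step on. Wires of level $i$ lie in $X_i\times E$ and have length at most $\max(r(i),i+1)$. In particular, wires of level $i+1$ have length at most $R_i$.

\paragraph*{The recursion} Each $P_z$ will be a set of numbers. For a coded path $w=(w_0,\dots,w_\ell)$ in $G[K]$, write
\[
C_{w,k}=\{u:\tuple{0,w,k,u}\in P_{w_k}\}\quad(k<\ell),\qquad C_{w,\ell}=P_{w_\ell}.
\]
The first clause of the recursion passes information back along all coded paths:
\begin{enumerate}
\item[(1)] for $k<\ell$, \ $\tuple{0,w,k,u}\in P_{w_k}$ iff $u\in C_{w,k+1}$.
\end{enumerate}
Thus $C_{w,k}=C_{w,k+1}$. Call a wire \emph{sound} if $C_{w,0}=P_{w_\ell}$. Call a level sound if all its wires are.

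Suppose a statement mentions $P_z$ only for targets $z$ of $n(i,t)$. We say that it holds \emph{according to $n(i,t)$} if it holds when each $P_z$ is replaced by $C_{w,1}$, where $w$ is the wire from $n(i,t)$ to $z$. This can be read off from the data at the successors of $n(i,t)$. If level $i$ is sound, then a statement holds according to $n(i,t)$ iff it is true.

For a wire $w$ of length $\ell$ and a number $u$, put
\[
A_{w,u}=\{k\le\ell : u\in C_{w,k}\leftrightarrow u\in C_{w,0}\}.
\]
The remaining clauses are:
\begin{enumerate}
\item[(2)] for a wire $w$ of level $i+1\in I$, we put $\tuple{1,w,u}$ into $P_{n(i,t)}$ iff, according to $n(i,t)$, there is no $t'>t$ with $t'\in A_{w,u}$ and $\tuple{1,w,u}\in P_{n(i,t')}$;
\item[(3)] we put $\tuple{2}$ into $P_{n(i,0)}$ iff, according to $n(i,0)$, there is no sound level $j>i$ with $\tuple{2}\in P_{n(j,0)}$.
\end{enumerate}
Nothing else belongs to any $P_z$. The statements in (2) and (3) mention only targets, because everything of level $j>i$ lies in $X_{i+1}\times E$. So (1)--(3) define an explicit step. Assume that $P$ satisfies its iteration.

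\paragraph*{Sound levels} Level $0$ is sound. Indeed, the lengths of its wires have a standard bound, so finitely many applications of (1) suffice.

Suppose that level $i$ is sound and $i+1\in I$. Let $w$ be a wire of level $i+1$ and of length $\ell$, and fix $u$. The set $A_{w,u}$ contains $0$ and is included in $[0,R_i]$. By (2) and the soundness of level $i$, Lemma~\ref{max} applies to $A_{w,u}$ with
\[
Y=\{t\in A_{w,u}:\tuple{1,w,u}\in P_{n(i,t)}\}.
\]
So $A_{w,u}$ has a greatest element. By (1), that element is $\ell$. Since $u$ was arbitrary, $w$ is sound. Hence level $i+1$ is sound.

Finally, by (3), Lemma~\ref{max} applies to the set of sound levels, with $Y$ consisting of those $i$ for which $\tuple{2}\in P_{n(i,0)}$. So there is a greatest sound level $i$. By the previous paragraph, $i+1\notin I$.
\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
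(a)$\Rightarrow$(b). Work with $\cC_0$, and let $M$ be a countable model of $U'$. We check that $\psi$ is solvable over $M$. Let $M'\sqsupseteq M$, $a$ and $X$ be given. By conservativity, $\psi(c,X,Y)$ is consistent with the complete theory of $(M',a,X)$ in the language of $U'$ extended with $c$ and $X$. By Robinson's joint consistency theorem, it is consistent with the full elementary diagram of $(M',a,X)$. This proves solvability. By Lemma~\ref{ext}, $M$ has an elementary extension which expands to a model of $\It(G,\psi)$, and conservativity follows.

(b)$\Rightarrow$(c). Regard $P(x,e,\bar u)$ as assigning to each vertex $x$ of $G$ a relation $Y(e,\bar u)$. An explicit recursion along $G[K]$ is then the iteration along $G$ of a step $\psi^*(x,X,Y)$, which says that $Y$ solves an explicit recursion along $K$ with $x$ and $X$ as parameters. Since $K$ is descent-free, the implication (a)$\Rightarrow$(b) for $K$ shows that $\psi^*$ is conservative. Now apply (b).

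(c)$\Rightarrow$(a). Suppose that a model of $U$ contains an infinite descent. By the L\"owenheim--Skolem theorem, applied with the sets and centres named, we may assume that its domain is $\omega$. Expand it with new symbols for the usual arithmetical operations, for the relation $x\in X_i$, and for the functions $i\mapsto v_i$, $i\mapsto r_i$ and $(i,x)\mapsto\pi_{i,x}$, where $\pi_{i,x}$ codes a witnessing path. Let $U'$ be the complete theory of the expansion. It proves that these data form an internal descent in which every number is a level. By Lemma~\ref{yablo}, $U'+\It(G[K],\psi)$ is inconsistent for some explicit $\psi$ and some $K$ of locally finite height. So (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ct0}]
Work in $\CT^-$, and let $J$ be the set of those $x$ for which $T\cap[0,x)$ is coded. This is an initial segment which contains $0$ and is closed under successor. Every coded descent of length $k\ge1$ with radii $r(i)$ gives an internal descent with the set of levels $J\cap[0,k)$. Apply Lemma~\ref{yablo} to this family, and assume the resulting iteration axiom.

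If some $k$ were outside $J$, then a descent of length $k$ would have $J$ as its set of levels. This is impossible, since $J$ has no greatest element. So every bounded part of $T$ is coded. On a bounded interval, a $\Delta_0$-formula consults only a bounded part of $T$. Replacing that part by its code reduces $\Delta_0$-induction for $T$ to arithmetical induction.
\end{proof}

\section{Full collection}

In this section $\cC=\cC_1$, and $U$ is a theory which contains $\PA$ and the collection scheme for its whole language.

\begin{definition}
A step $\psi$ \df{preserves collection} over $U$ if for every $M\in\cC_1$ satisfying $U$ and every family $(X_x)_{x\in V}$ definable in $M$, there is $N\sqsupseteq M$ with a definable family $(Y_x)_{x\in V}$ such that $N\models\forall x\in V\ \psi(x,X_x,Y_x)$.
\end{definition}

Explicit steps preserve collection, as one can take $N=M$.

\begin{theorem}\label{coll}
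Suppose that, provably in $U$, the graph $G$ has a definable homomorphism to a graph $H$ which satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $H$ is descent-free over $U$ and its set of vertices is bounded;
\item[(ii)] $H$ is acyclic and has out-degree at most $d$, for some $d\in\omega$.
\end{enumerate}
If $\psi$ preserves collection over $U$, then $U+\It(G,\psi)+\Coll$ is conservative over $U$.
\end{theorem}

Lemma~\ref{ext} already handles bounded graphs. The remaining point is that a graph as in (ii) can be folded into a bounded one without creating a descent. The idea of recording the coloured neighbourhood of a vertex is familiar from the work of H\"aggkvist and Hell \cite{hh} on graphs of bounded degree.

\begin{lemma}[Folding Lemma]\label{fold}
Let $M\in\cC_1$, and let $H$ be an acyclic graph in $M$ of out-degree at most $d\in\omega$. Then in some $N\sqsupseteq M$ there is a definable homomorphism from $H$ to a graph $H'$ which has a bounded set of vertices and has locally finite height over the elementary diagram of $N$.
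\end{lemma}

\begin{proof}
Put $D_s=1+d+\dots+d^s$, a bound on the size of an $s$-ball in $H$. Take new symbols $g$, $H'$ and $a$. Consider the sentences stating that $g$ is a homomorphism from $H$ to $H'$, that the vertices of $H'$ lie below $a$, and, for each $s\in\omega$, that no $s$-ball of $H'$ contains a path of length $D_s$. By compactness it is enough to satisfy finitely many of them. We do so in an expansion of an $\omega_1$-like elementary extension of $M$, where $\Coll$ holds automatically, and then pass to a countable elementary substructure containing $M$.

Fix $R\in\omega$. Join each vertex of $H$ to all the other vertices in its $R$-ball. Every finite part of the resulting undirected graph has a vertex of degree at most $2D_R$. By the de Bruijn--Erd\H{o}s theorem, this graph has a proper colouring with finitely many colours. Since $H$ is acyclic, the vertices on any path of length at most $R$ receive distinct colours.

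Let $g(x)$ be the set of the sequences of colours along the paths from $x$ of length at most $R$. The function $g$ takes finitely many values, and we identify them with standard numbers. They are the vertices of $H'$, whose edges are the images of the edges of $H$. Since $g(x)$ determines the colour of $x$, the vertices of $H'$ are coloured as well.

If $p_0\to\dots\to p_k$ is a path in $H'$ and $k\le R$, then its sequence of colours belongs to $p_0$. This follows by induction on $k$: choose an edge $x\to y$ with $g(x)=p_0$ and $g(y)=p_1$, and prefix $x$ to a path from $y$ which has the colours of $p_1,\dots,p_k$.

Consequently, the vertices on a path of length at most $R$ in $H'$ have distinct colours. Also, for $s\le R$, the $s$-ball around $g(x)$ uses only colours which occur in the $s$-ball around $x$, and there are at most $D_s$ of these. So if $s\le R$ and $D_s\le R$, no $s$-ball of $H'$ contains a path of length $D_s$. It remains to take $R$ large enough.
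\end{proof}

\begin{proof}[Proof of Theorem~\ref{coll}]
Let $M$ be a countable model of $U$. In case (ii), pass to the extension given by Lemma~\ref{fold} and compose the two homomorphisms. So in both cases we may assume that there is a definable homomorphism $h$ from $G$ to a bounded graph $H$ which has no infinite descent in any $N\sqsupseteq M$.

Define a step for $H$ which performs $\psi$ on a whole fibre of $h$ at once:
\[
\psi^*(p,X,Y):=\quad\forall x\in V\ \big(h(x)=p\rightarrow\psi(x,X^{x},Y_x)\big),
\]
where $X^{x}(y,\bar u)$ holds iff $y$ is a successor of $x$ in $G$ and $X(h(y),y,\bar u)$ holds. Since $\psi$ preserves collection, $\psi^*$ is solvable over $M$. By Lemma~\ref{ext}, some $N\sqsupseteq M$ has a definable $P^*$ satisfying $\It(H,\psi^*)$.

Put $P(x,\bar u):=P^*(h(x),x,\bar u)$. Since $h$ is a homomorphism, for $X=P^*_{\downarrow h(x)}$ we have $X^{x}=P_{\downarrow x}$. So $P$ satisfies $\It(G,\psi)$. Finally, $(N,P)\models\Coll$, because $N\in\cC_1$ and $P$ is definable in $N$.
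\end{proof}

Example~\ref{tarski} falls under case (ii). We obtain the following corollary, which for $U=\PA$ is the main result of \cite{w}.

\begin{corollary}\label{ctcoll}
Let $L$ extend the arithmetical language by finitely many relation symbols. If an $L$-theory $U$ contains $\PA+\Coll$, then $\CT^-[U]+\Coll$ is conservative over $U$. Moreover, every $M\in\cC_1$ whose language includes $L$ has an extension $N\sqsupseteq M$ with a compositional truth predicate for $L$.
\end{corollary}

Our last application concerns self-applicable truth. The theory $\FS^-+\Coll$ is formulated in the arithmetical language with one predicate $T$. Its axioms are $\PA$, the scheme $\Coll$, the clause for arithmetical atomic sentences, and the clauses for connectives, quantifiers and substitution of terms for all sentences of this language, including those which mention $T$. It is closed under the rules which pass from $\phi$ to $T(\ulcorner\phi\urcorner)$ and back. Without collection, this theory is known to be conservative over $\PA$; see \cite{elw}.

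\begin{corollary}
$\FS^-+\Coll$ is conservative over $\PA$.
\end{corollary}

\begin{proof}
We use the revision argument of Halbach \cite{h}. Start with a countable model of $\PA$ and $T_0=\emptyset$. Apply Corollary~\ref{ctcoll} $\omega$ times and take the union. This gives an elementary extension $N$ with predicates $T_n$ which jointly satisfy $\Coll$, such that $T_{n+1}$ is a compositional truth predicate for $(N,T_n)$.

All the axioms hold in $(N,T_n)$ for $n\ge1$. For every standard sentence $\phi$ we have
\[
(N,T_{n+1})\models T(\ulcorner\phi\urcorner)\quad\text{iff}\quad(N,T_n)\models\phi.
\]
By induction on derivations, every theorem holds in $(N,T_n)$ for all sufficiently large $n$. Hence every arithmetical theorem holds in the original model.
\end{proof}

\section{Questions}

We close with three problems which our arguments leave open.

\begin{enumerate}
\item The proof of Theorem~\ref{coll} needs a bounded quotient, so that the final end-extension adds no vertices. We do not know whether this restriction is necessary.

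\emph{Does iteration preserve collection along every descent-free graph? In particular, is $\CT^-+\DC_{\rm r}+\Coll$ conservative over $\PA$?}

\item In Theorem~\ref{main}(c), the auxiliary graph $K$ supplies enough induction to keep up with the growth of the radii. Without it, the rate of growth may matter.

\emph{For which graphs $G$ are all explicit recursions along $G$ itself conservative?}

\item Theorem~\ref{ct0} requires computable radii and provable existence of long descents, whereas Theorem~\ref{main} allows arbitrary descents in arbitrary models.

\emph{Suppose that for every computable sequence of radii, $\PA$ proves a standard bound on the length of descents in an arithmetical graph $G$. Is the iteration along $G$ of every conservative step in the arithmetical language conservative over $\PA$?}
\end{enumerate}

\section*{Appendix -- an index of notation}

\begin{itemize}
\item $P_x$ is the value of $P$ at the vertex $x$, and $P_{\downarrow x}$ is the restriction of $P$ to the successors of $x$.
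\item $\It(G,\psi)$ states that the step $\psi$ has been carried out at every vertex of $G$.
\item $G[K]$ is the lexicographic product, in which each vertex of $G$ is replaced with a copy of $K$.
\item $B^W_r(v)$ is the set of vertices reachable from $v$ in at most $r$ steps within $W$.
\item $M\sqsubseteq N$ means that $N$ is a countable elementary extension of $M$, possibly in a larger language. In the class $\cC_1$ it must also satisfy full collection.
\end{itemize}

\end{document}
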